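\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title[Random transpositions on contingency tables]{On the Cutoff Phenomenon for Random Transpositions on Contingency Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

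\begin{document}

\begin{abstract}
We determine the mixing time and the limit profile of random transpositions on contingency tables with arbitrary margins, and we characterize the margins for which cutoff occurs. This answers a question left open by Simper and extends theorems of Diaconis--Shahshahani and Teyssier.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\lambda=(\lambda_1\ge\cdots\ge\lambda_r)$ and $\mu=(\mu_1\ge\cdots\ge\mu_s)$ be partitions of $n$ with $r,s\ge2$. A contingency table with margins $\lambda,\mu$ is an $r\times s$ matrix $T$ of non-negative integers with row sums $\lambda_i$ and column sums $\mu_j$. The Fisher--Yates distribution on these tables and its mean are
\[
\pi(T)=\frac{\prod_i\lambda_i!\prod_j\mu_j!}{n!\prod_{i,j}T_{ij}!},\qquad E_{ij}=\frac{\lambda_i\mu_j}{n}.
\]
View $T$ as a collection of $n$ cards, each with a row label and a column label. One step of the \emph{random transposition chain} picks two cards uniformly and independently and exchanges their column labels. Its transition matrix $P$ is reversible with respect to $\pi$. The distances to equilibrium in discrete and continuous time are
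\[
d_T(t)=\|P^t(T,\cdot)-\pi\|_{\TV},\qquad \tilde d_T(t)=\|e^{t(P-I)}(T,\cdot)-\pi\|_{\TV}.
\]
Put $d(t)=\max_Td_T(\lfloor t\rfloor)$ and $t_{\rm mix}(\delta)=\min\{t:d(t)\le\delta\}$. A sequence of chains has \emph{cutoff} if $t_{\rm mix}(\delta)/t_{\rm mix}(\delta')\to1$ for all $\delta,\delta'\in(0,1)$.

For $\lambda=\mu=(1^n)$ the tables are permutation matrices, and the chain is the random transposition shuffle. Diaconis and Shahshahani \cite{DS1} proved that it has cutoff at $\frac12n\log n$. The shape of the transition was found by Teyssier.

\begin{thm}[\cite{T}]\label{t1.1}
For $\lambda=\mu=(1^n)$ and every real $c$, we have
\[
\lim_{n\to\infty}d(\tfrac12n\log n+cn)=\|\Poi(1+e^{-2c})-\Poi(1)\|_{\TV}.
\]
\end{thm}

Other special margins give other classical chains, up to a change of speed. Tables of size $2\times2$ give the Bernoulli--Laplace urn \cite{DS2}. The margins $(n-k,k)$ and $(1^n)$ give the exclusion process on the complete graph, whose cutoff is due to Lacoin and Leblond \cite{LL}. Nestoridi and Olesker-Taylor \cite{NO} obtained limit profiles for certain projections of the shuffle.

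The chain with general margins was studied by Simper \cite{S}. It is a basic example of the double coset chains of Diaconis, Ram and Simper \cite{DRS}. Simper showed that its eigenfunctions are orthogonal polynomials for $\pi$ and used them to bound the mixing time. The sharp behaviour for general margins was left open.

\begin{question}[cf.\ \cite{S}]\label{q1.2}
What is the mixing time for arbitrary margins $\lambda$ and $\mu$, and when is there cutoff?
\end{question}

To state the answer, let $l_1\le\cdots\le l_n$ be the list in which each $\lambda_i$ is written $\lambda_i$ times, and define $m_1\le\cdots\le m_n$ from $\mu$ in the same way. Set
\[
a=n-\max\{\lambda_1,\mu_1\},\qquad w_k=\max\{l_k,m_k\},\qquad
\Psi(\eps)=\sum_{k=1}^{a}\min\Big\{\eps,\frac{\eps^2n}{w_k}\Big\}.
\]
Let $\eps_*$ be the positive solution of $\Psi(\eps_*)=1$, and put
\[
t_*=\frac n2\log\frac1{\eps_*}.
\]
Since $a\eps^2\le\Psi(\eps)\le a\eps$ on $[0,1]$, we have $\frac14n\log a\le t_*\le\frac12n\log a$. Finally, define
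\[
D_T(\eps)=\Big\|\bigotimes_{i,j}\Poi\big((1-\eps)E_{ij}+\eps T_{ij}\big)-\bigotimes_{i,j}\Poi(E_{ij})\Big\|_{\TV}.
\]

\begin{thm}\label{t1.3}
Consider any sequence of margins with $a\to\infty$, and fix $C>0$. Uniformly over all tables $T$ and all times with $|t-t_*|\le Cn$, we have
\[
d_T(t)=D_T(e^{-2t/n})+o(1),\qquad \tilde d_T(t)=D_T(e^{-2t/n})+o(1).
\]
\end{thm}

\begin{remark}
Two features of general margins obstruct the usual spectral argument. For sparse tables the $L^2$ distance is dominated by rare events, and it can still be large after the chain has mixed. Also, the table may mix long before the underlying permutation does. Jain and Sawhney \cite{JS} showed that near time $\frac12n\log n$ the shuffle is close to a uniform permutation with planted fixed points. We need such a description, for the table, as soon as $t/n\to\infty$. To get it, we write the law of the shuffle exactly as a mixture of uniform measures on Young subgroups, and then shrink the small blocks to single points. A truncated second moment computation handles the resulting planted model.
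\end{remark}

Estimating $D_T$ gives the answer to Question \ref{q1.2}.

\begin{cor}\label{c1.5}
A sequence of these chains with $n\to\infty$ has cutoff if and only if $a\to\infty$. In that case $t_{\rm mix}(\delta)=t_*+O_\delta(n)$. More precisely, for every $c>0$,
\[
\limsup d(t_*+cn)\le\sqrt3\,e^{-c},\qquad \liminf d(t_*-cn)\ge1-\exp(-e^{2c}/2000).
\]
\end{cor}

Section \ref{s2} collects estimates on permutations and compares $D_T$ with $\Psi$. Section \ref{s3} introduces the planted Fisher--Yates distribution and shows that it approximates the chain. Section \ref{s4} proves Theorem \ref{t1.3} in continuous time. Section \ref{s5} passes to discrete time and deduces Corollary \ref{c1.5}.

\section{Random transpositions and contingency tables}\label{s2}

Transposing the tables if necessary, we assume $\lambda_1\ge\mu_1$, so that $a=n-\lambda_1$. We write $\eps=e^{-2t/n}$ and $m^{\underline k}=m(m-1)\cdots(m-k+1)$.

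Fix a table $T$. Identify its cards with $[n]=\{1,\dots,n\}$, and let $c(x)=(\rho(x),\gamma(x))$ be the cell of the card $x$. For $\sigma\in S_n$ define the table
\[
N(\sigma)_{ij}=\#\{x:\rho(x)=i,\ \gamma(\sigma x)=j\}.
\]
Let $G_\rho,G_\gamma\subset S_n$ be the subgroups preserving $\rho$ and $\gamma$. The fibres of $N$ are the double cosets $G_\gamma\sigma G_\rho$, and $N$ sends the uniform measure to $\pi$. Let $\sigma_t$ be the walk on $S_n$ that starts at the identity and applies each transposition at rate $2/n^2$. Then $N(\sigma_t)$ has law $e^{t(P-I)}(T,\cdot)$.

We use the following formula of Berestycki and Kozma, stated in our time scale.

\begin{thm}[\cite{BK}]\label{t2.1}
Let $1\le k\le n$ and $\xi=\eps^{k/n}$. The expected number of $k$-cycles of $\sigma_t$ is
\[
\binom nk\Big(\frac1k\,\xi^{n-k+1}(1-\xi)^{k-1}+\int_\xi^1y^{n-k}(1-y)^{k-1}\,dy\Big).
\]
\end{thm}

For a card $x$ and a cell $c$, put
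\[
v_x=\max\{\lambda_{\rho(x)},\mu_{\gamma(x)}\},\qquad p_x=\frac{T_{c(x)}}{\lambda_{\rho(x)}\mu_{\gamma(x)}}\le\frac1{v_x},\qquad
\theta_c=\frac{\eps T_c}{E_c},\qquad f_c=\theta_c-\eps.
\]
The array $(E_cf_c)$ has zero row and column sums. The $k$-th smallest of the numbers $v_x$ is at least $w_k$. Hence, with $\psi(w)=\min\{\eps,\eps^2n/w\}$, every union of rows $A\subset[n]$ satisfies
\begin{equation}\label{e2.1}
\sum_{c\text{ in the rows of }A}E_c\min\{\theta_c,\theta_c^2\}=\sum_{x\in A}\min\{\eps,\eps^2np_x\}\le\sum_{k\le|A|}\psi(w_k).
\end{equation}

\begin{lemma}\label{l2.2}
Let $g\in G_\rho$ and $h\in G_\gamma$ be independent and uniform, and let $F=\{x:gx=hx\}$. For every $J\subset[n]$,
\[
\PP(J\subset F)\le\min\big\{e^{2|J|},\,1+e^{2|J|}\delta(J)\big\}\prod_{x\in J}p_x,
\]
where
\[
\delta(J)=\sum_{x,y\in J,\ x<y}\Big(\frac{\one_{\rho(x)=\rho(y)}}{\lambda_{\rho(x)}}+\frac{\one_{\gamma(x)=\gamma(y)}}{\mu_{\gamma(x)}}\Big).
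\]
\end{lemma}

\begin{proof}
If $gx=hx$, then this card lies in the cell of $x$. Let $J_c$, $J_{i\cdot}$ and $J_{\cdot j}$ count the cards of $J$ in a cell, a row and a column. Counting the injections $J\to[n]$ that preserve cells gives
\[
\PP(J\subset F)=\frac{\prod_cT_c^{\underline{J_c}}}{\prod_i\lambda_i^{\underline{J_{i\cdot}}}\prod_j\mu_j^{\underline{J_{\cdot j}}}}\le\frac1b\prod_{x\in J}p_x,\qquad
b=\prod_i\frac{\lambda_i^{\underline{J_{i\cdot}}}}{\lambda_i^{J_{i\cdot}}}\prod_j\frac{\mu_j^{\underline{J_{\cdot j}}}}{\mu_j^{J_{\cdot j}}}.
\]
For $k\le m$ we have $m^{\underline k}/m^k\ge\max\{e^{-k},1-\binom k2/m\}$. Thus $b\ge e^{-2|J|}$ and $1-b\le\delta(J)$, which gives both bounds.
\end{proof}

The next lemma approximates a permanent. Inequalities of this kind have been studied by Roos \cite{R}.

\begin{lemma}\label{l2.3}
Let $\phi$ be a complex $m\times m$ matrix with $|1+\phi_{xy}|=1$. Let $\alpha,\beta\in\mathbb C^m$ be its vectors of row means and column means, let $\bar\phi$ be the mean of all its entries, and let $|\phi|_{\rm F}$ be its Frobenius norm. For uniform $\sigma\in S_m$,
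\[
\Big|\EE\prod_x(1+\phi_{x,\sigma x})-e^{m\bar\phi}\Big|\le2|\alpha|+2|\beta|+|\alpha|^2+\frac{1+\log m}{m}|\phi|_{\rm F}.
\]
\end{lemma}

\begin{proof}
Reveal the pairs $(x,\sigma x)$ in a uniformly random order. When $k$ pairs remain, the unused rows $X$ and columns $Y$ are independent uniform $k$-subsets, and the next pair is uniform in $X\times Y$. Let $\phi_k$ be the mean of $\phi$ over $X\times Y$. All factors have modulus one and $|1+\bar\phi|\le1$, so telescoping gives
\[
\Big|\EE\prod_x(1+\phi_{x,\sigma x})-(1+\bar\phi)^m\Big|\le\sum_{k=1}^m\EE|\phi_k-\bar\phi|.
\]
The vectors $\xi=\one_X/k-\one/m$ and $\eta=\one_Y/k-\one/m$ are independent and centred, with covariance matrices at most $I/(km)$. Since $\phi_k-\bar\phi=\xi^{\mathsf T}\alpha+\eta^{\mathsf T}\beta+\xi^{\mathsf T}\phi\eta$, we get
\[
\EE|\phi_k-\bar\phi|\le\frac{|\alpha|+|\beta|}{\sqrt{km}}+\frac{|\phi|_{\rm F}}{km}.
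\]
Now sum over $k$. Finally, $\operatorname{Re}\bar\phi\le0$ implies $|(1+\bar\phi)^m-e^{m\bar\phi}|\le m|\bar\phi|^2\le|\alpha|^2$.
\end{proof}

Two products of Poisson laws with means $(b_c)$ and $(b'_c)$ have Hellinger affinity $e^{-H/2}$, where $H=\sum_c(\sqrt{b_c}-\sqrt{b'_c})^2$. Therefore
\begin{equation}\label{e2.2}
1-e^{-H/2}\le\Big\|\bigotimes_c\Poi(b_c)-\bigotimes_c\Poi(b'_c)\Big\|_{\TV}\le\sqrt H.
\end{equation}
For $D_T(\eps)$ the relevant sum is $H_T=\sum_cE_c(\sqrt{1+f_c}-1)^2$.

\begin{prop}\label{p2.4}
Every table satisfies $H_T\le\sum_cE_c\min\{|f_c|,f_c^2\}\le3\Psi(\eps)$. Some table satisfies $H_T\ge\Psi(\eps)/1000$.
\end{prop}

\begin{proof}
We have
\[
(\sqrt{1+f_c}-1)^2\le\min\{|f_c|,f_c^2\}\le\min\{\theta_c,\theta_c^2\}+\eps^2.
\]
By \eqref{e2.1}, the rows $i\ge2$ contribute at most $\Psi+\eps^2a$. Since $T_{1j}\le\mu_j$, the first row contributes at most $\eps^2(\sum_jT_{1j}^2/E_{1j}-\lambda_1)\le\eps^2a$. As $\eps^2a\le\Psi$, the upper bound follows.

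For the lower bound, let the rows be consecutive intervals of $[n]$ in increasing order of size, and likewise the columns. Then $v_x=w_x$. Call a cell \emph{thick} if $T_{ij}\ge\frac14\min\{\lambda_i,\mu_j\}$. Among the non-empty cells of a row or a column, only the two at its ends can fail to be thick. So at least half of its cards lie in thick cells. Each set $\{x:w_x\le v\}$ is a union of rows or a union of columns, and hence has the same property. By summation by parts, the cards in thick cells carry at least half of $\sum_{w_x\le n/8}\psi(w_x)$.

Consider a thick cell whose cards have $w_x=w\le n/8$. There $\theta_c\ge\eps n/(4w)\ge2\eps$, so $f_c\ge\theta_c/2$. For $f\ge0$ we have $(\sqrt{1+f}-1)^2\ge\frac16\min\{f,f^2\}$. The cell therefore contributes at least $T_c\psi(w)/96$ to $H_T$, and
\[
\sum_{w_x\le n/8}\psi(w_x)\le192H_T.
\]

The remaining terms of $\Psi$ occur only if $\lambda_1>n/8$, and their sum is at most $8\eps^2a$. The columns contained in the largest row include the largest column, so they cover at least half of that row. Their cells in the other rows are empty and have total mean at least $a\lambda_1/(2n)\ge a/16$. Since $(1-\sqrt{1-\eps})^2\ge\eps^2/4$, this gives $H_T\ge\eps^2a/64$. Altogether $\Psi\le(192+512)H_T$.
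\end{proof}

\begin{eg}
Take $r$ equal rows and $s$ equal columns, with $r\mid s$ and $r=o(n)$. Then $t_*=\frac n4\log((r-1)n)$. At time $t_*+cn$ all $f_{ij}$ tend to zero uniformly, and the maximum of $\sum E_{ij}f_{ij}^2$ over $T$ is $e^{-4c}$. Theorem \ref{t1.3} and the central limit theorem give $d(t_*+cn)\to2\Phi(e^{-2c}/2)-1$, where $\Phi$ is the standard normal distribution function.
\end{eg}

\begin{eg}
Take $\lambda=(n-a,1^a)$ and $\mu=(n/2,n/2)$ with $a=\lfloor\sqrt n\rfloor$. Then $t_*\sim\frac18n\log n$. If either margin is replaced by $(1^n)$, then $t_*\sim\frac14n\log n$. So the chain on double cosets can mix twice as fast as both of the chains on one-sided cosets that cover it.
\end{eg}

\section{The planted Fisher--Yates distribution}\label{s3}

\subsection{Definition of the planted distribution}

A card is still untouched at time $t$ with probability about $\eps$. The following model keeps such cards in place and shuffles all the others perfectly.

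\begin{definition}
Let $A\subset[n]$. Form $U$ by including each card of $A$ independently with probability $\eps$, and choose $\sigma$ uniformly among the permutations that fix $U$ pointwise. The \emph{planted Fisher--Yates distribution} $\nu_A$ is the law of $N(\sigma)$.
\end{definition}

\subsection{Relations among the walk, Young subgroups and $\nu_A$}

The Young subgroup of a set partition of $[n]$ consists of the permutations that preserve every block. White \cite{W} used partitions on whose blocks the deck is uniform to build a strong stationary time. We obtain such a partition from Gaussian matrices, through the moment formula of \cite{HSS}. A related link between random transpositions and matrix Brownian motion appears in \cite{L}.

\begin{lemma}\label{l3.2}
For each $t>0$ there is a random set partition $\Pi$ of $[n]$, with $S_n$-invariant law, such that a uniform element of its Young subgroup has the law of $\sigma_t$.
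\end{lemma}

\begin{proof}
Identify functions on $S_n$ with elements of the group algebra. Let $\mathcal Y$ be the convex cone generated by the indicators of Young subgroups. It is finitely generated, hence closed.

Let $S_n$ act on $(\mathbb C^M)^{\otimes n}$ by permuting the factors. If $X$ is a positive semidefinite $M\times M$ matrix with eigenvalues $x_1,\dots,x_M$, then
\[
\tr(\sigma X^{\otimes n})=\sum_{\kappa:[n]\to[M]}x_{\kappa(1)}\cdots x_{\kappa(n)}\one_{\kappa\circ\sigma=\kappa}.
\]
As a function of $\sigma$, this lies in $\mathcal Y$.

Let $Z_1,Z_2,\dots$ be independent $M\times M$ matrices with independent standard complex Gaussian entries. Put $X_0=I$ and $X_m=Z_mX_{m-1}Z_m^*$. By Wick's formula, $\EE(Z_1Z_1^*)^{\otimes n}$ is the action of
\[
\omega=\sum_{\tau\in S_n}M^{{\rm cyc}(\tau)}\tau,
\]
where ${\rm cyc}$ counts cycles. Permutations commute with $Z_m^{\otimes n}$, so $\EE X_m^{\otimes n}$ is the action of $\omega^m$. The trace of $\tau$ is $M^{{\rm cyc}(\tau)}$. Hence $\EE\tr(\sigma X_m^{\otimes n})$ is the coefficient of $\sigma$ in the central element $\omega^{m+1}$, and so $\omega^{m+1}\in\mathcal Y$.

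Let $\Omega$ be the sum of all transpositions. Then $M^{-n}\omega=1+\Omega/M+O(M^{-2})$. Take $m+1=\lceil2tM/n^2\rceil$ and let $M\to\infty$. This gives $\exp(2t\Omega/n^2)\in\mathcal Y$. The law of $\sigma_t$ is a positive multiple of this element, so it is a mixture of uniform measures on Young subgroups. Averaging over conjugation makes the mixing law invariant.
\end{proof}

\begin{lemma}\label{l3.3}
Let $\ell$ be the number of blocks of $\Pi$. Then $\ell-1$ has law $\Bin(n-1,\eps)$.

Suppose moreover that $\tau:=\log(1/\eps)\ge1$, and put $\eta=(16\eps)^{n/4}$. Then $\Pi$ has a block larger than $n/2$ with probability at least $1-\eta$. For $2\le k\le n/2$, the expected number of blocks with size in $[k,n/2]$ is at most
\[
n\sqrt\eps\,(e\tau\sqrt\eps)^k+\eta.
\]
\end{lemma}

\begin{proof}
Let $V$ be the standard representation of $S_n$. The invariants of a Young subgroup with $\ell$ blocks in $\bigwedge^kV$ have dimension $\binom{\ell-1}k$. On the other hand, $\Omega$ acts on $\bigwedge^kV$ by the scalar $\binom n2-kn$. Computing the expected character of $\sigma_t$ in these two ways gives
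\[
\EE\binom{\ell-1}k=\binom{n-1}k\eps^k
\]
for all $k$. This proves the first claim.

Let $b_k$ be the expected number of blocks of size at least $k$. A uniform permutation of at least $k$ points has on average $1/k$ cycles of length $k$. So Theorem \ref{t2.1} gives, with $\xi=\eps^{k/n}$,
\[
b_k=\binom nk\xi^{n-k+1}(1-\xi)^{k-1}+\PP\big(\Bin(n,1-\xi)\ge k\big).
\]
For $k_0=\lfloor n/2\rfloor+1$ we have $\xi\le\sqrt\eps$, and therefore $b_{k_0}\ge1-2^n\xi^{n/2}\ge1-\eta$. The number $b_{k_0}$ is the probability that some block is larger than $n/2$.

For $2\le k\le n/2$ we have
\[
\binom nk\le\Big(\frac{en}k\Big)^k,\qquad 1-\xi\le\frac{k\tau}n,\qquad \frac{k(n-k+1)}n\ge\frac{k+1}2.
\]
These give the stated bound for $b_k-b_{k_0}$.
\end{proof}

\begin{prop}\label{p3.4}
There are absolute constants $\eps_0,C_0>0$ such that, for $n\ge8$ and $\eps\le\eps_0$,
\[
\|e^{t(P-I)}(T,\cdot)-\nu_{[n]}\|_{\TV}\le C_0\,(1+\Psi(\eps))\,\eps^{1/2}\log^2(1/\eps).
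\]
\end{prop}

\begin{proof}
Put $S=\sum_x1/v_x$, so that $1\le S\le\sum_k1/w_k$. The indices $k>a$ contribute $1$ to the last sum. At most $\Psi/\eps$ indices $k\le a$ have $w_k\le\eps n$, and the other indices contribute at most $1/\eps$. Hence
\begin{equation}\label{e3.1}
S\le2(1+\Psi(\eps))/\eps.
\end{equation}

Condition on the block sizes of $\Pi$, and suppose that the largest is $m>n/2$. Let $k\ge2$ be another block size. We claim that replacing the sizes $(m,k)$ by $(m+1,k-1)$ changes the law of the table by at most $8k^2S/n$ in total variation.

To see this, condition also on the other blocks and on the action of $\sigma$ on them. The union $W$ of the two blocks is a uniform subset of size $n'=m+k$. With respect to the uniform measure on permutations of $W$, the density of $\sigma|_W$ is the number of invariant $k$-subsets before the change. After the change it is the number of invariant $(k-1)$-subsets. The difference is the irreducible character $\chi$ of shape $(n'-k,k)$. Its degree satisfies
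\[
\chi(1)=\binom{n'}k-\binom{n'}{k-1}\ge\frac{(n'/k)^k}{k+1}.
\]

In this representation, let $Q_\rho$ and $Q_\gamma$ be the projections onto the vectors fixed by the row group and by the column group of $W$. The average of $\chi$ over the double coset of $\sigma$ is $\tr(\sigma Q_\rho Q_\gamma)$. By Schur orthogonality, its squared $L^2$ norm is
\[
\frac{\tr(Q_\rho Q_\gamma)}{\chi(1)}\le1.
\]

The trace of a product of two orthogonal projections is non-negative. So $\tr(Q_\rho Q_\gamma)$ is at most the corresponding trace in the permutation module on ordered $k$-tuples of distinct points of $W$, which contains $\chi$. In the notation of Lemma \ref{l2.2}, applied to $W$, that trace is $\EE|F|^{\underline k}\le(e^2S_W)^k$. Here $S_W$ is defined like $S$, using the row and column sizes inside $W$.

With $y=e^2kS_W/n'$, the squared norm is thus at most $\min\{1,(k+1)y^k\}\le(k+1)y^2$. Total variation is at most half the $L^2$ norm, so it is at most $8k^2S_W/n$.

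If $x$ lies in a row or column $I$, symmetry gives $\EE[\one_{x\in W}/|W\cap I|]\le1/|I|$. Choosing for $I$ the larger of the row and the column of $x$ shows that $\EE S_W\le S$. This proves the claim.

Repeat the step until all blocks except the largest are singletons. If there is no block larger than $n/2$, replace the sizes by $(n-\ell+1,1^{\ell-1})$ directly. By Lemma \ref{l3.3}, the total cost is at most
\[
\eta+\frac{8S}n\sum_{2\le k\le n/2}k^2\big(n\sqrt\eps\,(e\tau\sqrt\eps)^k+\eta\big)=O(S\eps^{3/2}\tau^2)
\]
when $n\ge8$ and $\eps$ is small.

The number of blocks has not changed. The resulting permutation therefore fixes a uniform subset of size $\Bin(n-1,\eps)$ and is uniform elsewhere. Changing this size to $\Bin(n,\eps)$ costs at most $\eps$ and produces $\nu_{[n]}$. Now apply \eqref{e3.1}.
\end{proof}

When one row holds almost all the cards, its cards need not be planted.

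\begin{prop}\label{p3.5}
Suppose that $a/n\to0$, $\eps\to0$ and $\eps^2a=O(1)$. Let $A$ be the set of cards outside the first row. Then $\|\nu_{[n]}-\nu_A\|_{\TV}\to0$.
\end{prop}

\begin{proof}
The table $N(\sigma)$ depends only on $\sigma|_A$. Condition on $A'=A\setminus U$ and on $v=|U\setminus A|$. Here $v=0$ for $\nu_A$, and $\EE v\le\eps n$ for $\nu_{[n]}$. The probability of a given restriction $\sigma|_{A'}$ depends only on $|\sigma(A')\cap A'|$, so it suffices to compare the laws of this number.

Put $a'=|A'|$ and $n_v=a'+\lambda_1-v$. The number is hypergeometric, with population $n_v$, with $a'$ marked points and with $a'$ draws. A hypergeometric variable $X$ is within $1-\operatorname{Var}X/\EE X$ of $\Poi(\EE X)$ in total variation \cite[Theorem 6.A]{BHJ}. Here this error is at most $2a'/n_v$. By \eqref{e2.2}, the two Poisson laws differ by at most
\[
a'\big(n_v^{-1/2}-n_0^{-1/2}\big)\le av\,n_v^{-3/2}.
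\]
All these errors tend to zero in probability, because $a/n\to0$ and $\eps a/\sqrt n\to0$.
\end{proof}

\section{Proof of $\tilde d_T(t)=D_T(\eps)+o(1)$}\label{s4}

It suffices to treat a sequence of margins, tables and times with $a\to\infty$ and $|t-t_*|\le Cn$, and we may pass to subsequences. Along such a sequence $\eps^2a\le\Psi(\eps)\le e^{4C}$, so $\eps\to0$. We may assume that one of two cases holds.
\begin{itemize}
\item[(I)] The ratio $a/n$ is bounded away from zero. Put $A=[n]$.
\item[(II)] The ratio $a/n$ tends to zero. Let $A$ be the set of cards outside the first row.
\end{itemize}
Propositions \ref{p3.4} and \ref{p3.5} give $\tilde d_T(t)=\|\nu_A-\pi\|_{\TV}+o(1)$. Call a cell \emph{active} if it lies in a row of $A$. By \eqref{e2.1} there is a constant $B$ with
\[
\eps^2|A|\le B,\qquad\sum_{c\text{ active}}E_c\min\{\theta_c,\theta_c^2\}\le B.
\]

Fix $K\ge1$. An active cell, and each card in it, is \emph{heavy} if $\theta_c>K$ and \emph{light} otherwise. Let $R$ be the set of heavy cards, and let $A^\circ=A\setminus R$. Then
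\begin{equation}\label{e4.1}
\eps|R|\le B,\qquad\sum_{c\text{ heavy}}E_c\le\frac BK,\qquad\Theta:=\sum_{c\text{ light}}E_c\theta_c^2\le KB.
\end{equation}
Write $f=f^\circ+f'+f''$, where the three parts are supported on the light, heavy and inactive cells. For an array $z=(z_{ij})$, set
\[
\|z\|^2=\sum_cE_c|z_c|^2,\qquad
[z]^2=\sum_i\frac1{\lambda_i}\Big|\sum_jE_{ij}z_{ij}\Big|^2+\sum_j\frac1{\mu_j}\Big|\sum_iE_{ij}z_{ij}\Big|^2.
\]
Then $[\,\cdot\,]$ is a seminorm, $[z]^2\le2\|z\|^2$, and $[f]=0$. Implied constants below may depend on $B$ and $K$.

\begin{lemma}\label{l4.1}
We have $\|f''\|\to0$ and $\|f^\circ\|^2=\Theta-\eps^2|A|+o(1)$. For fixed real $u$, the array $\phi_c=(1+f^\circ_c)^{iu}-1$ satisfies
\[
\|\phi\|=O(1),\qquad\sum_cE_c\phi_c=O(1),\qquad[\phi]\to0.
\]
\end{lemma}

\begin{proof}
In case (I) we have $f''=0$. In case (II), let $b_j$ and $b'_j$ count the light and heavy cards in column $j$. Then $E_{1j}f_{1j}=\eps(a\mu_j/n-b_j-b_j')$, and eventually $E_{1j}\ge\mu_j/2$. Hence
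\[
\|f''\|^2\le6\eps^2\Big(\frac{a^2}n+\sum_j\frac{b_j^2}{\mu_j}+|R|\Big).
\]
The Cauchy--Schwarz inequality in each column gives $\eps^2\sum_jb_j^2/\mu_j\le\Theta a/n$. So $\|f''\|\to0$.

Next, expanding the square and using \eqref{e4.1},
\[
\|f^\circ\|^2=\Theta-2\eps^2|A^\circ|+\eps^2\sum_{c\text{ light}}E_c=\Theta-\eps^2|A|+o(1).
\]

Since $-\eps\le f^\circ_c\le K$, we have $\phi_c=iuf_c^\circ+O((f_c^\circ)^2)$, and so $\|\phi\|=O(1)$. Also $\sum_cE_cf^\circ_c=-\sum_cE_cf'_c$ lies in $[-B,0]$, which gives $\sum_cE_c\phi_c=O(1)$.

On heavy cells $0\le E_cf'_c\le\eps T_c$, so $[f']^2\le2\eps^2|R|\to0$. Thus $[f^\circ]\le[f']+[f'']\to0$. Finally, $\sum_jE_{ij}(f^\circ_{ij})^2\le K\sum_jE_{ij}|f_{ij}|\le2K\eps\lambda_i$, and similarly for columns. It follows that $[(f^\circ)^2]^2\le4K\eps\|f^\circ\|^2\to0$. Therefore $[\phi]\to0$.
\end{proof}

Put $\nu=\nu_{A^\circ}$, and for an array $N$ define
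\[
Y(N)=\sum_c\big(N_c\log(1+f_c^\circ)-E_cf^\circ_c\big).
\]
Let $Z$ and $Z'$ have independent Poisson entries with means $E_c$ and $E_c(1+f_c^\circ)$. The law of $Z'$ has density $e^Y$ with respect to the law of $Z$.

\begin{lemma}\label{l4.2}
For each real $u$, we have $\EE_\pi e^{iuY}-\EE e^{iuY(Z)}\to0$ and $\EE_\nu e^{iuY}-\EE e^{iuY(Z')}\to0$.
\end{lemma}

\begin{proof}
We may drop the constant term of $Y$. Regard $\phi$ as the $n\times n$ matrix with entries $\phi_{xy}=\phi_{(\rho(x),\gamma(y))}$. Then $e^{iuY(N(\sigma))}=\prod_x(1+\phi_{x,\sigma x})$. In the notation of Lemma \ref{l2.3},
\[
|\alpha|^2+|\beta|^2=[\phi]^2,\qquad|\phi|_{\rm F}=\sqrt n\,\|\phi\|,\qquad n\bar\phi=\sum_cE_c\phi_c.
\]
So $\EE_\pi e^{iuY}=\exp(\sum_cE_c\phi_c)+o(1)$, which is the first claim.

For the second claim, condition on $U$ and delete the rows and columns indexed by $U$. The remaining matrix has order $m=n-|U|$, and $m/n\to1$ in probability. Its vector of row means has norm at most
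\[
\frac nm\Big(|\alpha|+\|\phi\|\sqrt{|U|/n}\Big),
\]
which tends to zero in probability. The same holds for columns. The sum of its entries, divided by $m$, is
\[
\frac nm\Big(n\bar\phi-\sum_{x\in U}(\alpha_x+\beta_x)+\frac1n\sum_{x,y\in U}\phi_{xy}\Big).
\]
The second term in the bracket has expected modulus at most $\eps\sqrt{|A|}\,(|\alpha|+|\beta|)\to0$. The third has expected modulus at most $2\eps+\eps^2|A|\,|\phi|_{\rm F}/n\to0$. Lemma \ref{l2.3} now gives
\[
\EE_\nu e^{iuY}=e^{n\bar\phi}\,\EE\prod_{x\in U}(1+\phi_{xx})+o(1)=e^{n\bar\phi}\prod_{x\in A^\circ}(1+\eps\phi_{xx})+o(1).
\]
Since $\eps^2\sum_{x\in A^\circ}|\phi_{xx}|^2\le K\eps\|\phi\|^2\to0$, the last product may be replaced by the exponential of
\[
\eps\sum_{x\in A^\circ}\phi_{xx}=\sum_cE_c(f^\circ_c+\eps)\phi_c=\sum_cE_cf_c^\circ\phi_c+o(1).
\]
Thus $\EE_\nu e^{iuY}=\exp(\sum_cE_c(1+f^\circ_c)\phi_c)+o(1)$, as required.
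\end{proof}

Let $L=d\nu/d\pi$. We bound its second moment by averaging over two independent planted sets, a device used by Miller and Peres \cite{MP}.

\begin{lemma}\label{l4.3}
There is a function $0\le L^*\le L$ with $\EE_\pi(L-L^*)\to0$ and
\[
\EE_\pi(L^*)^2\le\exp(\|f^\circ\|^2)+o(1).
\]
\end{lemma}

\begin{proof}
Let $g,h,F$ be as in Lemma \ref{l2.2}. Given $U$, the density of the planted table at $N(\sigma)$ is obtained by averaging over the double coset of $\sigma$. It equals
\[
L_U=n^{\underline{|U|}}\,\PP_{g,h}(\sigma gx=hx\text{ for all }x\in U).
\]
Put $u_*=\eps|A|+n^{1/3}$ and $L^*=\EE_U[L_U\one_{|U|\le u_*}]$. Since $\eps|A|\le\sqrt{Bn}$, Chebyshev's inequality gives $\EE_\pi(L-L^*)=\PP(|U|>u_*)\to0$.

Let $U'$ be an independent copy of $U$, and let $u,u'\le u_*$ be their sizes. For uniform $\sigma$,
\[
\EE_\pi L_UL_{U'}=n^{\underline u}\,n^{\underline{u'}}\,\PP_{\sigma,g,h}\big(\sigma gx=hx\text{ for }x\in U,\ \ \sigma y=y\text{ for }y\in U'\big).
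\]
Fix $g$ and $h$. These conditions are compatible exactly when no $x\in U\setminus F$ has $gx\in U'$ or $hx\in U'$. In that case they prescribe $u+u'-j$ values of $\sigma$, where $j=\#\{x\in U\cap F:gx\in U'\}$. Moreover,
\[
\frac{n^{\underline u}\,n^{\underline{u'}}}{n^{\underline{u+u'-j}}}\le n^j\exp\Big(\frac{u_*^2}{n-2u_*}\Big)=n^j\exp\Big(\frac{\eps^2|A|^2}n+o(1)\Big).
\]
After applying this bound we drop the restriction on the sizes, and obtain
\begin{equation}\label{e4.2}
\EE_\pi(L^*)^2\le\exp\Big(\frac{\eps^2|A|^2}n+o(1)\Big)\,\EE\big[n^j\one_{\rm compatible}\big].
\end{equation}

We first average over $U$ and $U'$, with $g,h$ fixed. Put $F^\circ=F\cap A^\circ$. The number $j$ depends only on $U\cap F$ and $U'\cap gF$, while compatibility depends only on $U\setminus F$ and $U'\setminus gF$. So they are independent. For $x\in F$ the card $gx$ lies in the cell of $x$, and hence
\[
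\EE n^j=(1+\eps^2(n-1))^{|F^\circ|}.
\]

Compatibility means that none of the events $\{x\in U,\ y\in U'\}$ occurs, where $x\in A^\circ\setminus F$ and $y\in\{gx,hx\}\cap A^\circ$. Both $g$ and $h$ permute $A$ in case (I), and $g$ does so in case (II). Put $\kappa=2$ in case (I) and $\kappa=1$ in case (II). Then there are at least $\kappa(|A|-2|R|-|F^\circ|)$ such events, each of probability $\eps^2$.

Every $x$ and every $y$ belongs to at most two of these events. So there are at most $2|A|$ dependent pairs, each with joint probability $\eps^3$. Janson's inequality \cite{J} bounds the probability that no event occurs by $e^{-\Sigma_1+\Sigma_2}$, where $\Sigma_1$ is the sum of their probabilities and $\Sigma_2$ is the sum of the joint probabilities of dependent pairs. Thus
\[
\PP({\rm compatible})\le\exp\big(-\kappa\eps^2|A|+2\eps^2|F^\circ|+o(1)\big),
\]
uniformly in $g,h$.

In both cases $\eps^2|A|^2/n-\kappa\eps^2|A|=-\eps^2|A|+o(1)$. Define $z$ by $1+z=(1+\eps^2(n-1))e^{2\eps^2}$, so that $z=(1+o(1))\eps^2n$. Then \eqref{e4.2} becomes
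\begin{equation}\label{e4.3}
\EE_\pi(L^*)^2\le e^{-\eps^2|A|+o(1)}\,\EE(1+z)^{|F^\circ|}.
\end{equation}

Since $\eps np_x=\theta_{c(x)}$, we have $\Theta':=\sum_{x\in A^\circ}zp_x=\Theta+o(1)$, and eventually $zp_x\le2K\eps$ on $A^\circ$. Lemma \ref{l2.2} gives
\begin{align*}
\EE(1+z)^{|F^\circ|}&=\sum_{J\subset A^\circ}z^{|J|}\PP(J\subset F)\\
&\le e^{\Theta'}+e^{4+e^2\Theta'}\sum_{x,y\in A^\circ,\ x<y}z^2p_xp_y\,\delta(\{x,y\}).
\end{align*}
For each $x$ we have $\sum_{y\ne x}\delta(\{x,y\})\le2$, so the last sum is at most $4K\eps\Theta'\to0$. Therefore \eqref{e4.3} is at most $\exp(\Theta-\eps^2|A|)+o(1)$. Lemma \ref{l4.1} finishes the proof.
\end{proof}

\begin{proof}[Proof of $\tilde d_T(t)=D_T(\eps)+o(1)$]
For real $p$,
\[
\EE e^{pY(Z)}=\exp\sum_cE_c\big((1+f^\circ_c)^p-1-pf^\circ_c\big).
\]
This is bounded for $p=-1$ and $p=3$, and it equals $\exp(\|f^\circ\|^2)$ for $p=2$. Along a subsequence, therefore, $Y(Z)$ converges in law to a variable $Y_\infty$, and $\exp(\|f^\circ\|^2)\to\EE e^{2Y_\infty}$. Also $Y(Z')$ converges to the law of $Y_\infty$ tilted by $e^{Y_\infty}$. By Lemma \ref{l4.2}, $Y$ has these same two limits under $\pi$ and under $\nu$.

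Let $G_b(y)=\min\{e^y,b\}$. Expanding the square and using Lemma \ref{l4.3},
\begin{align*}
\limsup\EE_\pi\big(L^*-G_b(Y)\big)^2
&\le\EE e^{2Y_\infty}-2\EE e^{Y_\infty}G_b(Y_\infty)+\EE G_b(Y_\infty)^2\\
&=\EE\big(e^{Y_\infty}-G_b(Y_\infty)\big)^2.
\end{align*}
The right side tends to zero as $b\to\infty$. Hence, under $\pi$, the density $L$ converges in law to $e^{Y_\infty}$, as does $e^{Y(Z)}$. Put $q=(1-\eps)^{|R|}$. The argument applies to every subsequence, so
\begin{equation}\label{e4.4}
\EE_\pi\min\{1,qL\}-\EE\min\{1,qe^{Y(Z)}\}\to0.
\end{equation}

Under $\nu_A$, no heavy card is planted with probability $q$, and the conditional law is then $\nu$. If a heavy card is planted, some heavy cell is non-empty. By \eqref{e4.1} this event has $\pi$-probability at most $B/K$. The overlap of $\nu_A$ and $\pi$ therefore satisfies
\begin{equation}\label{e4.5}
\big|1-\|\nu_A-\pi\|_{\TV}-\EE_\pi\min\{1,qL\}\big|\le B/K.
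\end{equation}

On the Poisson side, $1-D_T(\eps)=\EE\min\{1,e^{Y(Z)}\Lambda'\Lambda''\}$, where $\Lambda'$ and $\Lambda''$ are the likelihood ratios of the heavy and the inactive cells. We have $\EE(\Lambda''-1)^2=\exp(\|f''\|^2)-1\to0$. With probability at least $1-B/K$ all heavy entries of $Z$ vanish, and then
\[
\Lambda'=\exp\Big(-\eps|R|+\eps\sum_{c\text{ heavy}}E_c\Big)=q+o(1).
\]
Together with \eqref{e4.4} and \eqref{e4.5}, this gives $\limsup|\tilde d_T(t)-D_T(\eps)|\le2B/K$. Now let $K\to\infty$.
\end{proof}

\section{Discrete time and the cutoff criterion}\label{s5}

We compare the two time conventions by averaging over two consecutive steps, following the idea of Hermon and Peres \cite{HP}.

\begin{proof}[Proof of $d_T(t)=D_T(\eps)+o(1)$]
Let $t$ be an integer with $|t-t_*|\le Cn$. Then $t/n\to\infty$ and $t=O(n\log n)$. Put $k=\lfloor n^{3/4}\rfloor$.

If $\eps\le1/2$ is multiplied by $1+\delta$, then \eqref{e2.2} and Proposition \ref{p2.4} show that $D_T$ changes by at most
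\[
|\delta|\Big(\sum_c\frac{E_cf_c^2}{1+f_c}\Big)^{1/2}\le|\delta|\sqrt{6\Psi(\eps)}.
\]
Since $k=o(n)$, Section \ref{s4} gives $\tilde d_T(t\pm k)=D_T(\eps)+o(1)$. It remains to prove
\begin{equation}\label{e5.1}
\tilde d_T(t+k)-o(1)\le d_T(t)\le\tilde d_T(t-k)+o(1).
\end{equation}
The first inequality holds because $d_T$ is non-increasing and $\PP(\Poi(t+k)<t)\to0$.

For the second, put $P_j=(P^j+P^{j+1})/2$. By reversibility, $P_{j+1}-P_j=P^j(P^2-I)/2$ has norm at most $1/j$ on $L^2(\pi)$. Given a set $\mathcal S$ of tables, define
\[
G=\max_{|j-k|\le n^{2/3}}P_j\one_{\mathcal S}.
\]
Then $0\le G\le1$, and the triangle inequality gives $\EE_\pi G\le\pi(\mathcal S)+O(n^{2/3}/k)$.

Let $M$ have law $\Poi(t-k)$. With probability $1-o(1)$ we have $|t-M-k|\le n^{2/3}$, and then $P_t\one_{\mathcal S}=P^MP_{t-M}\one_{\mathcal S}\le P^MG$. Averaging over $M$ yields
\[
P_t\one_{\mathcal S}(T)\le\pi(\mathcal S)+\tilde d_T(t-k)+o(1),
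\]
uniformly in $\mathcal S$.

Finally, the number of steps up to time $t$ that pick two distinct cards is $\Bin(t,1-1/n)$. Its variance tends to infinity, so its law is within $o(1)$ of $\Bin(t+1,1-1/n)$. Hence $\|P^t(T,\cdot)-P_t(T,\cdot)\|_{\TV}\to0$. This proves \eqref{e5.1}, and with it Theorem \ref{t1.3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1.5}]
Suppose that $a\to\infty$. The function $\Psi(\eps)/\eps$ is non-decreasing, so $\Psi(e^{-2c}\eps_*)\le e^{-2c}$ and $\Psi(e^{2c}\eps_*)\ge e^{2c}$. The two stated bounds follow from Theorem \ref{t1.3}, Proposition \ref{p2.4} and \eqref{e2.2}. Since $t_*/n\ge\frac14\log a\to\infty$, they imply cutoff.

Suppose instead that $a$ is constant along a subsequence. The table is determined by the images under $\sigma$ of the $a$ cards outside the first row. Fix $c>0$. With probability $1-o(1)$, no step up to time $cn$ makes both of its picks among these cards. When exactly one of them is picked, its new image is uniform among the $n-a$ points not occupied by them. This image can be coupled with an independent uniform point of $[n]$, with error $a/n$, and the expected number of such moves is bounded. So, up to an error $o(1)$, the $a$ images are independent and uniform once each card has been picked. The same description holds at equilibrium, up to $o(1)$. Consequently
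\[
\limsup d(cn)\le ae^{-2c}.
\]

On the other hand, $T\mapsto T_{11}-E_{11}$ is a non-zero eigenfunction of $P$ with eigenvalue $1-2/n$. Evaluating it where its modulus is largest gives $d(t)\ge\frac12(1-2/n)^t$, and so $\liminf d(cn)\ge\frac12e^{-2c}$. Thus $t_{\rm mix}(1/4)/n$ stays bounded along the subsequence, while $\liminf t_{\rm mix}(\delta)/n$ is arbitrarily large for small $\delta$. There is no cutoff.
\end{proof}

\end{document}
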